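\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\E}{{\sf E}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\cB}{{\cal B}}
\newcommand{\wvhp}{{\bf wvhp}}

\begin{document}

\title{Coloring sparse hypergraphs with arbitrary graph edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $r\ge 3$ and consider a hypergraph of rank $r$ whose edges of size at least three have small codegrees. How many colors are needed if its edges of size two form an arbitrary graph of maximum degree $D$? We prove the following.

\noindent
$\bullet$ Let $D\ge f\ge 2$. Suppose that for $3\le k\le r$ and $2\le s<k$, each vertex lies in at most $D^{k-1}\log f$ edges of size $k$ and each $s$-set lies in at most $D^{k-s}/f$ of them. Then the list chromatic number is $O(D)$. This settles a conjecture of Delcourt, Henderson, Lesgourgues and Postle. Earlier coloring theorems with this logarithmic gain required the graph to have few triangles.

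\noindent
$\bullet$ If $f$ is large and $\log f$ is replaced by $\alpha\log f$ for a small $\alpha=\alpha(r)>0$, then lists of size $(1+f^{-\alpha})D$ suffice. This is asymptotically best possible, since the graph alone may need $D+1$ colors.

Both statements come from a theorem on independent transversals, which extends results of Reed--Sudakov and Loh--Sudakov for graphs.
\end{abstract}

\section{Introduction}

A hypergraph has {\em rank $r$} if all of its edges have size between $2$ and $r$. An edge of size $k$ is a {\em $k$-edge}, and it is {\em large} if $k\ge3$. A set of vertices is {\em independent} if it contains no edge, and a coloring is {\em proper} if its color classes are independent. We write $\chi(H)$ for the chromatic number of $H$ and $\ch(H)$ for its list chromatic number. Let $\deg_k(S)$ be the number of $k$-edges containing the set $S$, let $\Delta_{k,s}$ be the maximum of $\deg_k(S)$ over all $s$-sets $S$, and put $\Delta_k=\Delta_{k,1}$. All hypergraphs are finite and all logarithms are natural.

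The Local Lemma of Erd\H os and Lov\'asz~\cite{EL} shows that $O(D)$ colors suffice when $r$ is fixed and $\Delta_k\le D^{k-1}$ for all $k$. Complete hypergraphs show that this is tight. One can do better if the edges overlap little. Call a hypergraph {\em linear} if any two edges share at most one vertex. Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS} gained a logarithmic factor for the independence number of hypergraphs without short cycles, and Duke, Lefmann and R\"odl~\cite{DLR} extended this to linear hypergraphs. The coloring version came later.

\begin{theorem} {\bf (Frieze--Mubayi \cite{FM})}
Fix $k\ge3$. Every linear $k$-uniform hypergraph of maximum degree $\Delta\ge2$ has chromatic number $O\big((\Delta/\log\Delta)^{1/(k-1)}\big)$.
\end{theorem}

Cooper and Mubayi~\cite{CM2} replaced linearity by bounds on the codegrees. For non-uniform hypergraphs there are results of Cooper and Mubayi~\cite{CM1}, Li and Postle~\cite{LP}, and Delcourt and Postle~\cite{DP}. Each of these last three papers imposes a sparsity condition on the graph formed by the 2-edges: it must have no triangles, few triangles, or small common neighborhoods. Some such condition is needed to gain a logarithm on the 2-edges themselves. This leaves the following question.
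\smallskip

Do the large edges keep their logarithmic gain when the 2-edges are arbitrary?
\smallskip

Coloring the graph and the large edges separately does not help, since the product of the two colorings uses about $D^2$ colors. We work with the following hypothesis, which asks nothing of the graph beyond a bound on its degrees.

\begin{definition}
A hypergraph of rank $r$ is {\em $(D,f,\alpha)$-sparse} if $\Delta_2\le D$ and
$$\Delta_k\le \alpha D^{k-1}\log f,\qquad \Delta_{k,s}\le \frac{D^{k-s}}{f}\qquad\mbox{for all } 3\le k\le r,\ 2\le s<k.$$
\end{definition}

For example, a linear hypergraph satisfies the codegree condition with $f=D$. If there is any large edge, then that condition forces $f\le D$.

Suppose that the vertex set of $H$ is partitioned into {\em blocks}. An {\em independent transversal} is an independent set with exactly one vertex in each block. The {\em local degree} of $H$ is the largest number of 2-edges joining one vertex to one block. Here is our main result.

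\begin{theorem}\label{main}
For every $r\ge3$ there are $\alpha>0$ and $f_0$ such that the following holds for all $D\ge f\ge f_0$. Let $H$ be a $(D,f,\alpha)$-sparse hypergraph of rank $r$ whose vertex set is partitioned into blocks of size at least $(1+f^{-\alpha})D$. If the local degree is at most $D/f$, then $H$ has an independent transversal.
\end{theorem}

When there are no large edges, this is a form of the theorem of Loh and Sudakov~\cite{LS} that blocks of size $(1+o(1))D$ suffice in graphs of local degree $o(D)$.

\subsection{The conjecture of Delcourt, Henderson, Lesgourgues and Postle}

The question above arose in work of Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} on a Hajnal--Szemer\'edi theorem for hypergraphs, where the 2-edges prevented the use of the earlier results. Their main technical tool is a lower bound on the independence number which combines the greedy bound for the 2-edges with the low codegree bound for the large edges. They conjectured~\cite[Section 1.5]{DHLP} that it extends to coloring and to list coloring. In our notation the extension reads as follows.

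\begin{theorem}\label{conj}
For every $r\ge3$ there is $C$ such that, for all $D\ge f\ge2$, every $(D,f,1)$-sparse hypergraph $H$ of rank $r$ satisfies
$$\chi(H)\le \ch(H)\le CD.$$
\end{theorem}

In particular, for fixed $\beta>0$, the conditions $\Delta_2\le D$, $\Delta_k\le D^{k-1}\log D$ and $\Delta_{k,s}\le D^{k-s-\beta}$ imply that $\ch(H)=O(D)$. The bound can also be written in terms of the degrees, as in~\cite{CM2,LP}.

\begin{corollary}\label{degrees}
Fix $r\ge3$. Let $H$ be a hypergraph of rank $r$ with at least one edge, let $\Lambda=\max_k\Delta_k^{1/(k-1)}$, and let $f\ge4$. If $\Delta_{k,s}\le\Lambda^{k-s}/f$ for all $2\le s<k\le r$, then
$$\ch(H)=O\left(\Delta_2+\max_{3\le k\le r}\left(\frac{\Delta_k}{\log f}\right)^{1/(k-1)}\right).$$
\end{corollary}

\begin{remark}
Both terms are needed. Complete graphs show this for the first. For the second, R\"odl and \v Si\v najov\'a~\cite{RSi} found linear $k$-uniform hypergraphs on $n$ vertices with independence number $O(n^{(k-2)/(k-1)}(\log n)^{1/(k-1)})$. They have maximum degree less than $n$ and chromatic number $\Omega((n/\log n)^{1/(k-1)})$.
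\end{remark}

\subsection{Lists of asymptotically optimal size}

Given lists $L(v)$ and a color $a$, let $H_a$ be the subhypergraph of $H$ induced by the vertices whose lists contain $a$. Reed and Sudakov~\cite{RS} proved that if $H$ is a graph and each $H_a$ has maximum degree at most $D$, then lists of size $(1+o(1))D$ suffice. We show that the same list size also accommodates the large edges.

\begin{theorem}\label{lists}
Let $\alpha$ and $f_0$ be as in Theorem~\ref{main}, and let $D\ge f\ge f_0$. Let $H$ have rank $r$, and give its vertices lists of size at least $(1+f^{-\alpha})D$. If every $H_a$ is $(D,f,\alpha)$-sparse, then $H$ has a proper coloring from the lists.
\end{theorem}

Thus, for large $D$, every graph of maximum degree $D$ has a proper coloring with $\lceil D+D^{1-\alpha}\rceil$ colors that is also proper for any prescribed linear $r$-uniform hypergraph of maximum degree at most $\alpha D^{r-1}\log D$.

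\subsection{The method}

We use the nibble method with equalizing coin flips (see~\cite{MR}). As in~\cite{FM}, a large edge is replaced by a smaller one when some of its vertices are chosen. During the process these edges shrink the blocks by a power of $f$, so we must show that the degrees in the graph shrink equally fast. The obstacle is that the neighbors of a vertex in an arbitrary graph do not survive independently.

We therefore separate the two reasons for which a vertex may be removed. First we pass to a random subset in which no short cycle uses a large edge, although the graph may keep many short cycles of its own. In this subset, the removals caused by large edges are independent on each graph neighborhood, so they reduce the graph degrees and the block sizes by the same factor. The removals caused by the graph are ignored when we bound the graph degrees. We pay for them with the blocks in which a vertex has already been chosen.

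In the next section we derive Theorem~\ref{main} from two lemmas, which are proved in Sections~\ref{sparsify} and~\ref{nibble}. The coloring results are deduced in Section~\ref{coloring}, and we close with some open problems.

\section{Independent transversals: Proof of Theorem \ref{main}}\label{general}

We need four standard facts; see~\cite{AS,McD}.

\begin{itemize}
\item {\bf Local Lemma.} Consider finitely many events, each determined by some of a family of independent random variables. Suppose that for each event $A$, the events sharing a variable with $A$, including $A$ itself, have probabilities summing to at most $1/4$. Then with positive probability none of the events occurs.

\item {\bf Chernoff bound.} Let $X$ be a sum of independent indicators and let $0<\delta\le1$. If $\E X\le M$, then $\Prob(X\ge(1+\delta)M)\le\exp(-\delta^2M/3)$. If $\E X\ge M$, then the same bound holds for $\Prob(X\le(1-\delta)M)$.

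\item {\bf McDiarmid's inequality.} If $X$ is a function of independent variables and changing the $i$th of them changes $X$ by at most $c_i$, then $\Prob(X\ge\E X+t)\le\exp(-2t^2/\sum c_i^2)$ for $t>0$.

\item {\bf Erd\H os--Tetali inequality~\cite{ET}.} Let $W$ be a random set whose elements are chosen independently. Suppose that the expected number of members of a given family that lie in $W$ is at most $\mu$. Then $W$ contains $t$ pairwise disjoint members with probability at most $\mu^t/t!$. In particular, it contains more than $8\mu$ pairwise disjoint members with probability at most $\exp(-\mu)$.
\end{itemize}

From now on $r$ is fixed, $f$ is sufficiently large, and implied constants depend only on $r$. Set
\begin{equation}\label{par}
\alpha=\frac{1}{2000\,r\,8^r},\qquad d=f^{1/(10r)},\qquad \theta=d^{-1/100},\qquad \eta=d^{-1/20}.
\end{equation}

Large edges will eventually shrink to size two, and we must keep these remnants apart from the original graph. A {\em system} is a pair $(G,F)$, where $G$ is a graph and $F$ is a hypergraph of rank $r$ on a common vertex set that is partitioned into blocks. A {\em step} is a move between two vertices inside a block, an edge of $G$, or an edge of $F$. An independent transversal of the system is one of $G\cup F$.

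\begin{definition}
A system $(G,F)$ is {\em separated} if
\begin{enumerate}
\item[(S1)] no edge of $G$ lies inside a block, and no vertex has two $G$-neighbors in the same block;
\item[(S2)] for each $e\in F$, no two distinct vertices of $e$ are joined by a walk of at most three steps that uses only blocks, edges of $G$, and edges of $F$ other than $e$.
\end{enumerate}
It has {\em type $(\ell,\gamma,\lambda)$} if every block has exactly $\ell$ vertices, $G$ has maximum degree at most $\gamma\ell$, and
$$\Delta_j(F)\le\lambda(\ell/8)^{j-1}\qquad\mbox{for } 2\le j\le r.$$
\end{definition}

We call a walk as in (S2) {\em forbidden for $e$}. Walks of one step show that, in a separated system, any two edges share at most one vertex and no edge has two vertices in the same block. Note that $G$ may still contain large cliques.

The first lemma produces a separated system.

\begin{lemma}\label{sep}
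Let $H$ satisfy the hypotheses of Theorem~\ref{main}. Then there is a separated system of type
$$\left(\lceil(1+2\theta)d\rceil,\ 1-\theta,\ \tfrac1{20}\log d\right)$$
such that if this system has an independent transversal, then so does $H$.
\end{lemma}

The second lemma describes one round of the nibble.

\begin{lemma}\label{round}
Let $(G,F)$ be a separated system of type $(\ell,\gamma,\lambda)$, where
\begin{equation}\label{range}
\sqrt d\le\ell\le2d,\qquad \theta^3\le\gamma\le1-\theta,\qquad \theta^3\le\lambda\le\log d.
\end{equation}
Put
$$\ell'=\big\lceil(1-\eta^2)(1-\eta\gamma)(1-\eta\lambda)\ell\big\rceil,\quad
\gamma'=\gamma\Big(1-\frac{\eta(1-\gamma)}2\Big),\quad
\lambda'=\lambda\Big(1-\frac\eta2\Big).$$
Then there is a separated system of type $(\ell',\gamma',\lambda')$ such that if this system has an independent transversal, then so does $(G,F)$.
\end{lemma}

\noindent
{\bf Proof of Theorem \ref{main}.} Let $(\ell_0,\gamma_0,\lambda_0)$ be the type in Lemma~\ref{sep}, and define $(\ell_i,\gamma_i,\lambda_i)$ by the recursion in Lemma~\ref{round} for
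$$i\le N=\lceil4\eta^{-1}\log(1/\theta)\rceil.$$
We first check \eqref{range} for all $i\le N$. The three sequences are non-increasing, which gives the upper bounds. Each round multiplies $\gamma$ and $\lambda$ by at least $1-\eta/2$, and $(1-\eta/2)^N=(1+o(1))\theta^2$. Hence $\gamma_i,\lambda_i\ge\theta^3$. Also $\ell_{i+1}\ge\ell_i\exp(-2\eta-2\eta\lambda_i)$ and $\sum_i\eta\lambda_i\le2\lambda_0$, so
$$\ell_i\ge d\exp(-2\eta N-4\lambda_0)\ge d\cdot\theta^9\cdot d^{-1/5}\ge\sqrt d.$$
We may therefore apply Lemma~\ref{round} $N$ times. It remains to find an independent transversal in a separated system of type $(\ell_N,\gamma_N,\lambda_N)$.

We have $\lambda_N\le\theta^2\log d=o(1)$. To bound $\gamma_N$, let $u_i=\gamma_i/(1-\gamma_i)$. Since $1-\gamma_{i+1}=(1-\gamma_i)(1+\eta\gamma_i/2)$,
$$\frac{u_{i+1}}{u_i}=1-\frac{\eta/2}{1+\eta\gamma_i/2}\le1-\frac\eta3.$$
Thus $\gamma_N\le u_N\le\theta^{-1}\exp(-\eta N/3)\le\theta^{1/3}=o(1)$.

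Now pick a uniformly random vertex from each block, independently. A given $j$-edge is picked with probability $\ell_N^{-j}$. The sum of these probabilities over the edges meeting one block is at most
$$\gamma_N+\lambda_N\sum_{j\ge2}8^{1-j}\le\gamma_N+\lambda_N\le\frac1{4r}.$$
Each edge meets at most $r$ blocks, so by the Local Lemma there is an outcome in which no edge is picked. \qed

\section{Sparsification: Proof of Lemma \ref{sep}}\label{sparsify}

Delete from $H$ every edge with two vertices in the same block, and then every edge that properly contains another edge. This changes neither the hypotheses nor the set of independent transversals. After this we only pass to induced subhypergraphs, and we show that one of them is the required system, with $G$ its 2-edges and $F$ its large edges.

We begin by making $D$ polynomial in $f$. We use repeated random halving, as in~\cite{AKS,LS}.

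\begin{lemma}\label{half}
Let $D\ge f^2$. Suppose that $H$ is $(D,f,\alpha)$-sparse, has local degree at most $D/f$, and has blocks of size $n$, where $D\le n\le2D$. Put $\delta=D^{-1/5}$ and $D'=(1+\delta)D/2$. Then we can choose $\lceil(1-\delta)n/2\rceil$ vertices from each block so that the induced hypergraph is $(D',f,\alpha)$-sparse and has local degree at most $D'/f$.
\end{lemma}

\noindent
{\bf Proof.} Keep each vertex independently with probability $1/2$. Let $1\le s<k\le r$, and let $M$ be the assumed upper bound on $\Delta_{k,s}$. In all cases $M\ge D^{k-s}/f$. For an $s$-set $S$ contained in some $k$-edge, let $X$ count the $k$-edges $e\supset S$ for which all of $e\setminus S$ is kept. Then $\E X\le2^{s-k}M$.

A vertex $z\notin S$ affects $X$ by at most $c_z=\deg_k(S\cup\{z\})$, and $\sum_zc_z\le rM$. If $s+1<k$, then $c_z\le D^{k-s-1}/f\le M/D$. If $s+1=k$, then $c_z\le1\le Mf/D\le M/\sqrt D$. So $\sum c_z^2\le rM^2/\sqrt D$, and McDiarmid's inequality gives
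$$\Prob\big(X>(1+\delta)2^{s-k}M\big)\le\exp\big(-\Omega(\delta^2\sqrt D)\big)=\exp\big(-\Omega(D^{1/10})\big).$$
Here $(1+\delta)2^{s-k}M\le(D'/D)^{k-s}M$, which is the bound that we need.

Since $D/f\ge\sqrt D$, the Chernoff bound gives the same estimate for the event that more than $D'/f$ of the vertices joined by 2-edges to a given vertex are kept in a given block. We need this event only when there is at least one such 2-edge. The estimate also holds for the event that fewer than $(1-\delta)n/2$ vertices of a given block are kept. Each of our events shares a variable with $D^{O(1)}$ others, so by the Local Lemma we can avoid them all. Finally, discard surplus vertices from each block. \qed

Trim the blocks of $H$ to size $\lceil(1+f^{-\alpha})D\rceil$, and apply Lemma~\ref{half} as long as $D\ge f^2$. The values of $D$ decrease geometrically, so the values of $\delta$ sum to $O(f^{-2/5})=o(f^{-\alpha})$. In particular, the condition $D\le n\le 2D$ is maintained. We may thus assume that all blocks have size $n$, where
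\begin{equation}\label{reduced}
f\le D\le f^2\qquad\mbox{and}\qquad(1+3\theta)D\le(1+f^{-\alpha}/2)D\le n\le2D.
\end{equation}

Next we sample once more and remove the short cycles through large edges. Sampling in order to remove short cycles goes back to~\cite{DLR}. Since every block must remain almost intact, we delete a maximal disjoint family of bad configurations. This way of deleting is due to Krivelevich~\cite{K}; see~\cite{BFM} for its use in hypergraphs.

A {\em link} is a 2-edge or a pair of vertices in the same block. Each vertex lies in at most $3D$ links, and no large edge contains a link. We define three kinds of {\em obstructions}, each with a {\em core}.
\begin{enumerate}
\item[(O1)] Two 2-edges $xy$ and $xz$ with $y,z$ in the same block. The core is $\{x,y,z\}$.
\item[(O2)] Two large edges with at least two common vertices. The core is their union.
\item[(O3)] A large edge $e$ together with a connected family $K$ of at most three links and large edges, such that each member of $K$ has at most one vertex in $e$ and the union of $K$ has at least two. The core is the union of $K$.
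\end{enumerate}
The vertex set $V(O)$ of an obstruction $O$ has at most $4r$ elements, and at most $r$ of them lie outside the core.

An induced subhypergraph with no obstruction is separated. Indeed, (S1) follows from the absence of (O1). If there is no (O2), then the steps of a walk that is forbidden for $e$ give a family $K$ as in (O3).

Put $p=d/D$ and $t=40r$.

\begin{lemma}\label{count}
Let $B$ be a block and let $Z$ be a set of at most $4rt$ vertices. Then
$$\sum_Op^{|V(O)\setminus Z|}\le f^{-1/2},$$
where the sum is over the obstructions whose core meets $B$ and is disjoint from $Z$.
\end{lemma}

\noindent
{\bf Proof.} For (O1) there are at most $2D$ choices for a vertex in $B$, at most $D$ for a 2-edge of the obstruction through it, and $O(D/f)$ for the remaining vertex, by the bound on the local degree. The contribution is $O(d^3/f)$.

We generate the other obstructions by choosing a core vertex $x\in B$, which contributes a factor of at most $2Dp=2d$, and then adding the edges and links one at a time. Call a vertex {\em old} if it is in $Z$ or has been chosen already, and {\em new} otherwise. Suppose that the next edge or link contains an old vertex and has $j$ new vertices. Its set of old vertices can be specified in $O(1)$ ways, so it can be chosen in $O(D^j\log f)$ ways and contributes a factor $O(d^j\log f)$. If it has at least two old vertices and $j\ge1$, then the codegree bound improves this factor to $O(d^j/f)$. Call such an addition {\em cheap}. We claim that every obstruction in the sum can be generated in an order that includes a cheap addition.

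For (O2), first add an edge containing $x$. The other edge then has at least two old vertices. It also has a new one, because it avoids $Z$ and is not contained in the first edge.

For (O3), order $K$ so that its first member contains $x$ and each later member meets an earlier one. At least two vertices of $e$ lie in the core, so $|e\cap Z|\le|e|-2$. Choosing $x$, or adding a member of $K$, makes at most one more vertex of $e$ old. Consider the first moment after the choice of $x$ at which $e$ has at least two old vertices. It then has at most $\max\{2,|e\cap Z|+1\}\le|e|-1$ of them. Adding $e$ at this moment is cheap, and we add the rest of $K$ afterwards.

There are at most four additions and at most $4r$ new vertices. Hence the whole sum is $O(d^{4r}\log^4f/f)$, which is at most $d^{5r}/f=f^{-1/2}$. \qed

\noindent
{\bf Proof of Lemma \ref{sep}.} Let $W$ contain each vertex independently with probability $p$. For a block $B$, let $A_B$ be the event that at least one of the following fails.
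\begin{enumerate}
\item[(i)] $|B\cap W|\ge(1-d^{-1/3})(1+3\theta)d$.
\item[(ii)] Each $x\in B$ is joined by 2-edges to at most $(1+d^{-1/3})d$ vertices of $W$.
\item[(iii)] For each $x\in B$ and $3\le k\le r$, the set $W$ contains at most $8\alpha d^{k-1}\log f$ pairwise disjoint sets of the form $e\setminus\{x\}$, where $e$ is a $k$-edge through $x$.
\item[(iv)] There are no obstructions $O_1,\ldots,O_t$ inside $W$ such that the core of each $O_i$ meets $B$ and is disjoint from $V(O_1)\cup\cdots\cup V(O_{i-1})$.
\end{enumerate}
By \eqref{reduced}, the Chernoff bound and the Erd\H os--Tetali inequality, (i)--(iii) fail with probability $O(D\exp(-d^{1/3}/3))$. Applying Lemma~\ref{count} $t$ times, we see that the expected number of sequences as in (iv) is at most $f^{-t/2}$. So $\Prob(A_B)\le2f^{-20r}$.

The event $A_B$ depends only on the vertices within four steps of $B$, and at most $D^r$ vertices lie within one step of a given vertex. Hence $A_B$ shares a variable with at most $2D\cdot D^{8r}\le f^{18r}$ of these events. By the Local Lemma we can fix $W$ so that (i)--(iv) hold for every block.

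Take a maximal family of obstructions inside $W$ with pairwise disjoint cores, and delete all these cores from $W$. By maximality, no obstruction remains. The vertex set of a member of the family meets the cores of at most $r$ other members. So if $t(r+1)$ of the cores met a block $B$, we could greedily select a sequence violating (iv). Consequently each block loses only $O(1)$ vertices.

By (i), we can now trim every block to exactly $\ell=\lceil(1+2\theta)d\rceil$ vertices. The resulting system $(G,F)$ is separated. By (ii), the maximum degree of $G$ is at most $(1+d^{-1/3})d\le(1-\theta)\ell$. Since $F$ is linear, (iii) and \eqref{par} give, for $3\le k\le r$,
$$\Delta_k(F)\le8\alpha d^{k-1}\log f=\frac{d^{k-1}\log d}{25\cdot8^r}\le\frac{\log d}{20}\left(\frac\ell8\right)^{k-1}.$$
As $F$ has no 2-edges, the system has the required type. \qed

\section{One round of the nibble: Proof of Lemma \ref{round}}\label{nibble}

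In this section $p=\eta/\ell$. Write $\xi=\eta^2\log^3d$, and note that $p\le\eta^2$ and $\xi=o(\theta\eta)$. An event holds \wvhp\ (with very high probability) if it fails with probability $d^{-\omega(1)}$, uniformly over all systems and vertices under consideration. We always apply the Chernoff bound with $\delta=\eta^2$ and $M\ge d^{2/5}$, so its conclusion holds \wvhp. The condition on $M$ will follow from \eqref{range}, since $\theta^3\sqrt d=d^{0.47}$.

\medskip
\noindent
{\bf Construction.} Make each vertex {\em active} independently with probability $p$. An edge of $G\cup F$ is {\em active} if all of its vertices are. An edge $e$ {\em threatens} $x\in e$ if all vertices of $e\setminus\{x\}$ are active. The edges through $x$ meet only in $x$, so they threaten $x$ independently. The expected number of threats to $x$ from $G$ is at most $\eta\gamma$, and the expected number from $F$ is at most $\lambda\sum_{j\ge2}(\eta/8)^{j-1}\le\eta\lambda$.

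Give each vertex two further independent coins. We say that $x$ is {\em $G$-safe} if no edge of $G$ threatens it and its first coin succeeds. It is {\em $F$-safe} if no edge of $F$ threatens it and its second coin succeeds. By the bounds above, we can bias the coins so that these events have probabilities exactly
$$q_G=1-\eta\gamma\qquad\mbox{and}\qquad q_F=1-\eta\lambda.$$
A vertex is {\em safe} if it is both $G$-safe and $F$-safe. This has probability $q=q_Gq_F=1-O(\eta\log d)$.

A block is {\em idle} if it has no active vertex, {\em spoiled} if it meets an active edge, and {\em settled} otherwise. Let $T$ consist of the first active vertex, in some fixed order, of each settled block. Then $T$ contains no edge. \qed

The {\em neighbors} of a vertex are the other vertices that share an edge with it. We prove four claims, the first of which controls the sizes of the blocks.

\begin{claim}\label{c1}
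A given block contains at least $\ell'$ safe vertices \wvhp.
\end{claim}

\noindent
{\bf Proof.} Whether $y$ is safe depends only on its coins and on which of its neighbors are active. Suppose that distinct vertices $y,y'$ of the block have a common neighbor $z$. By (S1), we may assume that $y,z\in e$ for some $e\in F$. As $y'\notin e$, the walk $z,y',y$ is forbidden for $e$, a contradiction. So the vertices of the block are safe independently. By the Chernoff bound, \wvhp\ at least $(1-\eta^2)q\ell$ of them are safe. \qed

Blocks need not be spoiled independently, but a crude bound on their number is enough.

\begin{claim}\label{c2}
Let $\cB$ be a given set of at most $m$ blocks, where $d^{2/5}\le m\le d^r$. Then \wvhp\ at most $\xi m$ of them are spoiled.
\end{claim}

\noindent
{\bf Proof.} The expected number of active edges meeting a block of $\cB$ is at most
$$m\ell\cdot p\cdot(\eta\gamma+\eta\lambda)\le\mu,\qquad\mbox{where }\mu=2\eta^2m\log d\ge d^{3/10}.$$
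By the Erd\H os--Tetali inequality, \wvhp\ a maximal family of pairwise disjoint such edges has at most $8\mu$ members. By the same inequality, a given vertex is threatened by more than $\log d$ edges with probability at most $(2\eta\log d)^{\log d}=d^{-\omega(1)}$. The edges meeting blocks of $\cB$ cover $d^{O(1)}$ vertices, so \wvhp\ each of these vertices lies in at most $\log d$ active edges.

Every active edge meeting a block of $\cB$ intersects a member of the maximal family. So there are at most $8\mu r\log d$ such edges, and they spoil at most $8\mu r^2\log d\le\xi m$ blocks. \qed

The next claim deals with the graph. Its proof makes no use of $G$-safety, which is why $G$ is allowed to have short cycles.

\begin{claim}\label{c3}
For a given vertex $x$, \wvhp\ at most $\gamma'\ell'$ of the $G$-neighbors of $x$ are safe and lie in unsettled blocks.
\end{claim}

\noindent
{\bf Proof.} Let $X$ count the $G$-neighbors $y$ of $x$ that are $F$-safe and lie in idle blocks. Let $R_y$ be the union of the block of $y$ and the set of $F$-neighbors of $y$. Whether $y$ is counted depends only on its second coin and on which vertices of $R_y$ are active. The two parts of $R_y$ are disjoint, so $y$ is counted with probability $q_F(1-p)^\ell\le q_F\exp(-\eta)$.

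The sets $R_y$ are pairwise disjoint. To see this, suppose that $z\in R_y\cap R_{y'}$ with $y\ne y'$. By (S1), the blocks of $y$ and $y'$ are different, so we may assume that $z\ne y$ and $y,z\in e$ for some $e\in F$. If $y'\in e$, then the walk $y,x,y'$ is forbidden for $e$. If $y'\notin e$, then the walk $z,y',x,y$ is forbidden for $e$. Both are impossible.

Hence $X$ is a sum of independent indicators, and \wvhp\ $X\le(1+\eta^2)q_F\exp(-\eta)\gamma\ell$. By (S1) and Claim~\ref{c2} with $m=\gamma\ell$, \wvhp\ at most $\xi\gamma\ell$ of the $G$-neighbors of $x$ lie in spoiled blocks. Since $\ell'\ge(1-\eta^2)q_Gq_F\ell$, the sum of these two bounds is at most
$$\gamma\ell'\left(\frac{\exp(-\eta)}{1-\eta\gamma}+O(\xi)\right)=\gamma\ell'\big(1-\eta(1-\gamma)+O(\xi)\big).$$
This is at most $\gamma'\ell'$, because $1-\gamma\ge\theta$ and $\xi=o(\theta\eta)$. \qed

Our last claim bounds the degrees in what remains of $F$.

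\begin{claim}\label{c4}
Let $x$ be a vertex and let $2\le j\le r$. Let $Y$ count the edges $e\in F$ through $x$ such that $e\setminus\{x\}$ consists of $j-1$ safe vertices in unsettled blocks and $|e|-j$ vertices of $T$. Then \wvhp\ $Y\le\lambda'(\ell'/8)^{j-1}$.
\end{claim}

\noindent
{\bf Proof.} Put $M=\lambda(\ell/8)^{j-1}$. Each $F$-neighbor $y$ of $x$ lies in a unique edge $e_y\in F$ through $x$. Call $y$ {\em good} if its block is idle, both of its coins succeed, and no edge other than $e_y$ threatens it. A safe $y$ in an idle block is good. The edge $e_y$ threatens $y$ with probability at most $p$, independently of the other edges through $y$. Also, no neighbor of $y$ is in the block of $y$. Therefore
$$\Prob(y\mbox{ is good})\le\frac{q}{1-p}\exp(-\eta).$$
Let $X$ count the edges $e\in F$ through $x$ for which either
\begin{enumerate}
\item[(a)] $|e|=j$ and all vertices of $e\setminus\{x\}$ are good, or
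\item[(b)] $|e|>j$ and at least $|e|-j$ vertices of $e\setminus\{x\}$ are active.
\end{enumerate}
An edge counted by $Y$ but not by $X$ is a $j$-edge with a vertex other than $x$ in a spoiled block.

This time let $R_y$ be the union of the block of $y$ and the set of neighbors of $y$ through edges of $G\cup F$ other than $e_y$. Whether $y$ is good, and whether it is active, depend only on its coins and on which vertices of $R_y$ are active. Suppose that $z\in R_y\cap R_{y'}$ with $y\ne y'$. If $e_y=e_{y'}$, then the walk $y,z,y'$ is forbidden for $e_y$. Otherwise $y'\notin e_y$, and the walk $y,z,y',x$ is forbidden for $e_y$. So the sets $R_y$ are pairwise disjoint. It follows that $X$ is a sum of independent indicators, and that
\begin{eqnarray*}
\E X&\le&M\left(\frac{q\exp(-\eta)}{1-p}\right)^{j-1}+\sum_{k=j+1}^r\lambda\left(\frac\ell8\right)^{k-1}\binom{k-1}{j-1}p^{k-j}\\
&\le&Mq^{j-1}\left(1-(j-1)\eta+\frac{j\eta}8+O(\xi)\right)\\
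&\le&Mq^{j-1}\left(1-\frac{3\eta}4+O(\xi)\right).
\end{eqnarray*}
Here the term $k=j+1$ equals $Mj\eta/8$, and the later terms are $O(M\eta^2)$. By the Chernoff bound, \wvhp\ $X$ satisfies a bound of the same form.

The disjointness of the sets $R_y$ also shows that the $F$-neighbors of $x$ lie in distinct blocks. Apply Claim~\ref{c2} with $m=rM$ to the blocks of those that are joined to $x$ by $j$-edges. It gives $Y\le X+r\xi M$ \wvhp. Since $\ell'\ge(1-\eta^2)q\ell$ and $\xi=o(\eta)$, we conclude that \wvhp
$$Y\le\lambda\left(\frac{\ell'}8\right)^{j-1}\left(1-\frac{3\eta}4+O(\xi)\right)\le\lambda'\left(\frac{\ell'}8\right)^{j-1}.$$
\qed

\noindent
{\bf Proof of Lemma \ref{round}.} Each event in Claims~\ref{c1}, \ref{c3} and~\ref{c4} is determined by the random choices within three steps of the block or vertex concerned. So it shares a variable with $d^{O(1)}$ other such events. By the Local Lemma, there is an outcome in which the conclusions of these three claims hold for all blocks, all vertices and all $j$.

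Choose $\ell'$ safe vertices from each unsettled block. These sets are the new blocks, and we let $V'$ be their union. Define
$$G'=G[V'],\qquad F'=\{e\setminus T:\ e\in F,\ e\subset T\cup V'\}.$$
No edge lies inside $T$. If an edge $e$ of $G\cup F$ satisfies $e\setminus T=\{x\}$, then $e$ threatens $x$, so $x\notin V'$. Hence every member of $F'$ has at least two vertices, and no edge of $G$ joins $T$ to $V'$. It follows that if $T'$ is an independent transversal of $(G',F')$, then $T\cup T'$ is an independent transversal of $(G,F)$.

The new system clearly satisfies (S1). A walk that is forbidden for $e\setminus T$ in $(G',F')$ would be forbidden for $e$ in $(G,F)$, so (S2) holds as well. Finally, Claims~\ref{c3} and~\ref{c4} show that $(G',F')$ has type $(\ell',\gamma',\lambda')$. \qed

\section{List coloring}\label{coloring}

It remains to deduce Theorems~\ref{conj} and~\ref{lists} and Corollary~\ref{degrees}.
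\medskip

\noindent
{\bf Proof of Theorem \ref{lists}.} Form a hypergraph whose vertices are the pairs $(v,a)$ with $a\in L(v)$ and whose edges are the sets $e\times\{a\}$ with $e\in H_a$. Take the sets $\{v\}\times L(v)$ as blocks. This hypergraph is a disjoint union of copies of the $H_a$, so it is $(D,f,\alpha)$-sparse. Its local degree is at most $1\le D/f$. Theorem~\ref{main} gives an independent transversal, which is the same thing as a proper coloring from the lists. \qed

\noindent
{\bf Proof of Theorem \ref{conj}.} Let $K=\max\{f_0,1/\alpha\}$ and $f'=\max\{f,f_0\}$, so that $f'\le Kf\le KD$. A $(D,f,1)$-sparse hypergraph is $(KD,f',\alpha)$-sparse, and so are all of its subhypergraphs. By Theorem~\ref{lists}, $\ch(H)\le\lceil2KD\rceil\le3KD$. \qed

\noindent
{\bf Proof of Corollary \ref{degrees}.} If there is no large edge, color greedily. Otherwise let $D_0=\Delta_2+\max_{k\ge3}(\Delta_k/\log f)^{1/(k-1)}$, so that $\Lambda\le D_0\log f$. Choose $K=K(r)\ge2$ such that $(\log f)^r\le K\sqrt f$ for all $f\ge4$. Then $H$ is $(KD_0,\sqrt f,1)$-sparse. Since there is a large edge, $KD_0\ge\sqrt f\ge2$, and Theorem~\ref{conj} applies. \qed

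\section{Concluding remarks and open problems}

We end with one further consequence of Theorem~\ref{main} and some questions that our proof does not answer.
\bigskip

\noindent
$\bullet$ In correspondence coloring, or DP-coloring~\cite{BK}, each edge of $H$ forbids a set of assignments of colors to its vertices, no two of which agree at any vertex. The associated hypergraph on the pairs $(v,a)$ has local degree at most one, and its degrees and codegrees are at most those of $H$. So Theorem~\ref{conj} and Corollary~\ref{degrees} hold for the DP-chromatic number, with the same proofs.
\bigskip

\noindent
$\bullet$ We made no attempt to optimize $\alpha$. For uniform hypergraphs without short cycles, much better constants are known; see Dhawan, Methuku and Vo~\cite{DMV}. We also do not know whether the error term in the number of colors is needed for ordinary coloring.

\medskip
\noindent{\bf Problem.} Is there $\alpha=\alpha(r)>0$ such that, for large integers $D$, every $(D,D,\alpha)$-sparse hypergraph of rank $r$ is $(D+1)$-colorable?
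\bigskip

\noindent
$\bullet$ The bound on the local degree cannot be dropped from Theorem~\ref{main}. Without it, blocks of size $2D$ suffice for graphs by a theorem of Haxell~\cite{H}, and Szab\'o and Tardos~\cite{ST} showed that $2D-1$ do not. One can ask whether $(2+o(1))D$ suffices once the large edges are added.
\bigskip

\noindent
$\bullet$ In our results only the 2-edges are exempt from the codegree condition. It is natural to exempt some large edges too.

\medskip
\noindent{\bf Problem.} Let $H_1$ and $H_2$ be hypergraphs of rank $r$ on the same vertex set. Suppose that $\Delta_k(H_1)\le D^{k-1}$ for all $k$, and that $H_2$ is $(D,f,1)$-sparse. Is $\chi(H_1\cup H_2)=O(D)$?

\end{document}
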